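\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=0.92in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wk}[1]{\lVert#1\rVert_{1,\infty}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[An Energy Proof of Weak-Trace Regularity]
{An Energy Proof of Sharp Weak-Trace Regularity for Stochastic Cross Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhao's theorem that the It\^o and Stratonovich
cross integrals of continuous Hilbert-space semimartingales are jointly
continuous in the little weak-trace ideal, and that their singular
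values obey no better rate, even for Wiener processes.
For the upper bound we discard directions as they become large and
count them with It\^o's formula for a squared norm. This works directly
for semimartingales in infinite dimensions and uses no determinant.
For the lower bound we compare the L\'evy area with one Riemann sum,
whose spectrum is read off from a geometric series.
\end{abstract}

\maketitle

\section{Introduction}

The second level of the rough path \cite{Lyons} above a Hilbert-space
semimartingale is a random Hilbert--Schmidt operator. The decay of its
singular values restricts the tensor norms in which the lift can be
used; see \cite{GNS} for rough paths in Schatten norms.
For Wiener processes, a criterion of Ledoux--Lyons--Qian \cite{LLQ}
covers every Schatten class with exponent $p>1$, as explained in
\cite[\S1]{Zhao}.

Zhao \cite{Zhao} found the endpoint: the singular values of a cross
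integral of continuous semimartingales are $o(1/j)$, and this rate cannot
be improved. The upper bound there is first proved for
finite-dimensional local martingales. The Stratonovich product rule
gives a resolvent bound, and a cancellation in the Hessian of the
determinant gives a supermartingale. The resulting maximal inequality
is carried to Hilbert space by a double limit. The lower bound
conditions on half of the coordinates, tests a random covariance against
trigonometric functions, and estimates two Gaussian Gram matrices.

Finer information is available in the Gaussian case.
Dela Cruz--Oberhauser \cite{DCO} compute the law of the singular values
of the Brownian area matrix and its limits in high dimension.
Zhao \cite{ZhaoGaussian} obtains exact counting asymptotics for Wiener
area by means of conditional determinants and real stability.

We give a simpler proof of the whole theorem of \cite{Zhao}, using none
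of these results. Let $G=\int Z\otimes dZ$ and fix a level $\lambda>0$.
We follow the positive operator
\[
 S=GG^*+\lambda\,Z\otimes Z
\]
in time, and discard an eigenvector whenever what remains of $S$ reaches
norm $\lambda^2$. Each discarded direction removes $\lambda^2$ from the
remaining trace, which we regard as an energy. The second term of $S$
keeps the remaining part of $Z$ below $\sqrt\lambda$, so the total energy
supplied is only $O(\lambda)$. Hence $O(1/\lambda)$ directions are
discarded, and this is the weak-trace bound. It is uniform in time by
construction. For the lower bound, a Riemann sum for the area is an
explicit matrix conjugated by a near isometry, so no conditioning is
needed.

The discarding rule is a continuous-path form of Cuculescu's projections
\cite{Cuculescu}, the usual tool for weak-type bounds on noncommutative
martingales (see \cite{PR}). A similar rule drives the online principal
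component analysis of Karnin--Liberty \cite{KL}. Our contribution is to
apply it pathwise to $S$. Polygonal approximation of the area is
classical and also appears in \cite[\S5]{ZhaoGaussian}.
From \cite{Zhao} we keep the outer steps: passing to a self-integral,
removing finitely many coordinates to improve $O$ to $o$, and building
the example from finite-dimensional blocks through its area.
These steps are proved again below.

Throughout, $H$ and $E$ are real separable Hilbert spaces, and
$s_1(K)\ge s_2(K)\ge\cdots$ are the singular values of a compact operator
$K$, padded with zeros. The operator, Hilbert--Schmidt and trace norms
are $\|K\|$, $\|K\|_{\HS}$ and $\|K\|_1$, and $y\otimes x$ is the operator
$h\mapsto\langle x,h\rangle y$. The little weak-trace ideal and its
quasi-norm are
\[
 \mathcal S^0_{1,\infty}(H,E)
 =\{K:H\to E\text{ compact}:\ js_j(K)\to0\},\qquad
 \wk K=\sup_{j\ge1}js_j(K).
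\]

Time runs over $[0,T]$, and filtrations satisfy the usual conditions.
By a continuous semimartingale we mean a sum $Z=M+D$ of a continuous local
martingale and a continuous adapted process of finite variation in norm.
We impose no integrability. Let $Z_{s,t}=Z_t-Z_s$ and
$\Delta_T=\{(s,t):0\le s\le t\le T\}$. The operator covariation $[Y,X]$
has matrix entries $[\langle Y,e\rangle,\langle X,h\rangle]$. The process
$[Z]=[Z,Z]=[M]$ starts at zero, increases, and is continuous in trace
norm. For $X$ in $H$ and $Y$ in $E$, the It\^o integral, the Stratonovich
integral and the L\'evy area are
\[
 \mathbb I^{Y,X,\mathrm I}_{s,t}=\int_s^tY_{s,r}\otimes dX_r,\qquad
 \mathbb I^{Y,X}_{s,t}=\mathbb I^{Y,X,\mathrm I}_{s,t}
                        +\tfrac12[Y,X]_{s,t},\qquad
 A^X_{s,t}=\tfrac12\bigl(\mathbb I^{X,X}_{s,t}
                        -(\mathbb I^{X,X}_{s,t})^*\bigr).
\]
Because $[X]$ is self-adjoint, the It\^o integral gives the same area.

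\section{Main result and proof}

\begin{theorem}[Zhao \cite{Zhao}]\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For any continuous semimartingales $X$ in $H$ and $Y$ in $E$ on one
filtered probability space, $\mathbb I^{Y,X,\mathrm I}$ and
$\mathbb I^{Y,X}$ have versions that almost surely belong to
$C(\Delta_T;\mathcal S^0_{1,\infty}(H,E))$. Likewise,
$A^X\in C(\Delta_T;\mathcal S^0_{1,\infty}(H,H))$ almost surely.

\item Let $H,E$ have infinite dimension, let $T>0$, and let $\rho_j>0$
tend to zero. On a suitable filtered probability space there are jointly
Gaussian Wiener processes $X$ in $H$ and $Y$ in $E$ such that, almost
surely, both $L=\mathbb I^{Y,X}_{0,T}$ and
$L=\mathbb I^{Y,X,\mathrm I}_{0,T}$ satisfy
\begin{equation}\label{eq:sharp}
 L\in\mathcal S^0_{1,\infty}(H,E),\qquad
 js_j(L)/\rho_j\longrightarrow\infty.
\end{equation}
If $E=H$, we can arrange that $X=Y=M$ and $[M]_t=tQ$ for a deterministic
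self-adjoint $Q\ge0$ of trace one, and that $L=A^M_{0,T}$ satisfies
\eqref{eq:sharp} on the same event.
\end{enumerate}
\end{theorem}

For instance, $\rho_j=1/\log(j+1)$ gives a Wiener process whose area is
almost surely not of trace class.

The proof rests on three textbook facts. First \cite{Simon},
$s_j(K^*)=s_j(K)$ and
\begin{equation}\label{eq:sv}
 s_j(BKC)\le\|B\|\,s_j(K)\,\|C\|,\qquad
 s_{j+k-1}(K+L)\le s_j(K)+s_k(L)
\end{equation}
for compact $K,L$ and bounded $B,C$. It follows that continuous maps into
$\mathcal S^0_{1,\infty}$ are stable under sums, adjoints and
compressions. They include the trace-norm continuous maps, because
$\wk K\le\|K\|_1$ and a decreasing summable sequence is $o(1/j)$.
Second \cite{Metivier}, if $Z$ is a continuous semimartingale, $\Phi$ is
a locally bounded predictable operator-valued process, and
$dU=\Phi\,dZ$, then $U$ is a continuous semimartingale and
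\begin{equation}\label{eq:ito}
 d\|U\|^2=2\langle U,dU\rangle+d\tr[U],\qquad
 d\tr[U]\le\|\Phi\|^2\,d\tr[Z].
\end{equation}
Third \cite[Chapter~IV, \S3]{RY}, a real continuous local martingale $U$
with $U_0=0$ satisfies
\begin{equation}\label{eq:bernstein}
 \mathbb P\{U_T\ge x,\ [U]_T\le v\}\le e^{-x^2/(2v)},\qquad x,v>0.
\end{equation}

For part~(i), let $Z=(X-X_0,Y-Y_0)$ in $H\oplus E$, and set
\[
 G_t=\int_0^tZ_r\otimes dZ_r,\qquad V_t=\tr[Z]_t,\qquad
 g_j=\sup_{t\le T}s_j(G_t).
\]
The paths of $G$ are continuous in Hilbert--Schmidt norm. The cross
integrals of $Y$ and $X$ are blocks of
\[
 \mathbb I^{Z,Z,\mathrm I}_{s,t}=G_t-G_s-Z_s\otimes Z_{s,t}
 \qquad\text{and}\qquad
 \mathbb I^{Z,Z}_{s,t}=\mathbb I^{Z,Z,\mathrm I}_{s,t}+\tfrac12[Z]_{s,t}.
\]
The terms not involving $G$ are trace-norm continuous. So all of
part~(i) follows once $G$ is almost surely continuous in
$\mathcal S^0_{1,\infty}$.

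\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The main step is the bound
\begin{equation}\label{eq:limsup}
 \limsup_{j\to\infty}jg_j\le2V_T\qquad\text{a.s.}
\end{equation}

Fix $j\ge1$ and $\lambda>0$, and put
$S_t=G_tG_t^*+\lambda Z_t\otimes Z_t$. Start from $\tau_0=0$ and $P_0=I$.
For $k=0,\dots,j-1$, let $\tau_{k+1}$ be the first $t\in[\tau_k,T]$ with
$\|P_kS_tP_k\|=\lambda^2$, or $T$ if there is none. Let $\Pi_k$ be the
orthogonal projection onto $\ker(\lambda^2I-P_kS_{\tau_{k+1}}P_k)$,
and set $P_{k+1}=P_k-\Pi_k$. This kernel is a finite-dimensional subspace
of the range of $P_k$, so the $P_k$ are decreasing orthogonal projections.
By induction and continuity, $\|P_kS_tP_k\|\le\lambda^2$ on
$[\tau_k,\tau_{k+1}]$. Both terms of $S$ are nonnegative, and therefore
\begin{equation}\label{eq:small}
 \|P_kG_t\|\le\lambda,\qquad \|P_kZ_t\|\le\sqrt\lambda
 \qquad(\tau_k\le t\le\tau_{k+1}).
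\end{equation}
Each $\tau_k$ is a stopping time and $P_k$ is
$\mathcal F_{\tau_k}$-measurable, since $\Pi_k$ is the norm limit of the
powers of $\lambda^{-2}P_kS_{\tau_{k+1}}P_k$.

Let $\nu=\sum_{k<j}\rank\Pi_k$ be the number of discarded directions.
If $\nu<j$, then some $\Pi_k$ vanishes, which forces $\tau_{k+1}=T$.
Every $t\le T$ then lies in one of the intervals in \eqref{eq:small},
where $G_t=(I-P_k)G_t+P_kG_t$ is the sum of an operator of rank less
than $j$ and one of norm at most $\lambda$. Thus
\begin{equation}\label{eq:count}
 g_j>\lambda\quad\Longrightarrow\quad\nu\ge j.
\end{equation}

To bound $\nu$, consider the energy
$\tr(P_kS_t)=\|P_kG_t\|_{\HS}^2+\lambda\|P_kZ_t\|^2$.
On $[\tau_k,\tau_{k+1}]$ we have $d(P_kG)=P_kZ\otimes dZ$ and
$d(P_kZ)=P_k\,dZ$. Hence \eqref{eq:ito} and \eqref{eq:small} give
\[
 \begin{aligned}
 d\tr(P_kS)
 &\le2\langle G^*P_kZ+\lambda P_kZ,dZ\rangle
        +\bigl(\|P_kZ\|^2+\lambda\bigr)\,dV\\
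 &\le4\lambda^{3/2}\langle\phi,dZ\rangle+2\lambda\,dV.
 \end{aligned}
\]
Here $\phi=(G^*P_kZ+\lambda P_kZ)/(2\lambda^{3/2})$ on
$(\tau_k,\tau_{k+1}]$, and $\phi=0$ outside these intervals. This process
is predictable, and $\|\phi\|\le1$ by \eqref{eq:small}.
At time $\tau_{k+1}$, replacing $P_k$ by $P_{k+1}$ lowers the energy by
$\tr(\Pi_kS_{\tau_{k+1}})=\lambda^2\rank\Pi_k$.
The energy starts at zero and stays nonnegative, so summing over $k<j$
yields
\begin{equation}\label{eq:energy}
 \lambda^2\nu\le2\lambda V_T+4\lambda^{3/2}\int_0^T\langle\phi,dZ\rangle.
\end{equation}

Now fix $c>0$, take $\lambda=c/j$, and write $\xi_j$ for the integral in
\eqref{eq:energy}. By \eqref{eq:count} and \eqref{eq:energy}, almost
surely,
\[
 jg_j>c\quad\Longrightarrow\quad c\le2V_T+4\sqrt{c/j}\;\xi_j.
\]
The finite-variation part of $\xi_j$ is bounded by the total variation
of the finite-variation part of $Z$. Its martingale part has bracket at
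most $V_T$, so on $\{V_T\le v\}$ it exceeds $j^{1/4}$ with probability at
most $e^{-\sqrt j/(2v)}$, by \eqref{eq:bernstein}.
The Borel--Cantelli lemma, applied for each integer $v$, gives
$\limsup_j\xi_j/\sqrt j\le0$ a.s. Consequently, almost surely on
$\{2V_T<c\}$, we have $jg_j\le c$ for all large $j$.
Letting $c$ run through the positive rationals proves \eqref{eq:limsup}.

Next, let $R_n$ be deterministic orthogonal projections of finite corank
$n'$ that decrease strongly to zero. The operator $R_nG_tR_n$ is the
It\^o self-integral of $R_nZ$, and it differs from $G_t$ by an operator
of rank at most $2n'$. Hence $s_{j+2n'}(G_t)\le s_j(R_nG_tR_n)$, and
\eqref{eq:limsup} for $R_nZ$ gives
\[
 \limsup_{j\to\infty}jg_j\le2\tr\bigl(R_n[Z]_TR_n\bigr)
 \xrightarrow[n\to\infty]{}0\qquad\text{a.s.}
\]
So almost surely every $G_t$ lies in $\mathcal S^0_{1,\infty}$.
Finally, for each $m\ge1$, \eqref{eq:sv} gives
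\[
 \wk{G_t-G_s}\le m\|G_t-G_s\|+\sup_{j>m}2jg_{\lceil j/2\rceil}.
\]
Letting $s\to t$ and then $m\to\infty$ proves continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $W$ be a Wiener process in $\mathbb R^n$ with covariance $I/n$, and
let $B_n=A^W_{0,1}$. We claim that, given $m\ge1$ and $\delta>0$, some
$n$ satisfies
\begin{equation}\label{eq:window}
 \mathbb P\bigl\{js_{2j}(B_n)\ge\tfrac1{28}
        \text{ for all }1\le j\le m\bigr\}\ge1-\delta.
\end{equation}

Divide $[0,1]$ into $N\ge2m$ equal intervals, over which $W$ has
increments $w_1,\dots,w_N$. Let $\Gamma$ be the $n\times N$ matrix with
columns $\sqrt N\,w_a$, and let $J$ be the $N\times N$ matrix with
entries $J_{ab}=\sgn(b-a)/(2N)$. The antisymmetric part of the Riemann
sum $\sum_{a<b}w_a\otimes w_b$ is $\Gamma J\Gamma^*$. By the It\^o
isometry, for every $n$,
\begin{equation}\label{eq:riemann}
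 \mathbb E\|B_n-\Gamma J\Gamma^*\|_{\HS}^2
 \le\int_0^1\mathbb E\|W_t-W_{\lfloor Nt\rfloor/N}\|^2\,dt=\frac1{2N}.
\end{equation}
If $z^N=-1$, summing two geometric series gives
\[
 \sum_{b=1}^N\sgn(b-a)z^b=\frac{1+z}{1-z}\,z^a.
\]
Taking $z=e^{\pm i(2l-1)\pi/N}$, we see that $J$ has the distinct
eigenvalues $\pm\frac i{2N}\cot\frac{(2l-1)\pi}{2N}$, $1\le l\le m$.
As $J$ is skew-symmetric, it follows that
\[
 s_{2j}(J)\ge\frac1{2N}\cot\frac{(2j-1)\pi}{2N}
 \xrightarrow[N\to\infty]{}\frac1{(2j-1)\pi}>\frac1{7j},
 \qquad1\le j\le m.
\]
Fix $N$ so large that $s_{2j}(J)\ge1/(7j)$ for $j\le m$ and that, by
\eqref{eq:riemann}, $\|B_n-\Gamma J\Gamma^*\|\le1/(28m)$ with probability
at least $1-\delta/2$ for every $n$. The entries of $\Gamma$ are
independent centered Gaussians of variance $1/n$. By the law of large
numbers we can therefore fix $n$ so that $\Gamma^*\Gamma\ge\frac12I$ with
probability at least $1-\delta/2$. On this event $\Gamma$ has a left
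inverse of norm at most $\sqrt2$. When both events occur, \eqref{eq:sv}
gives
\[
 s_{2j}(B_n)\ge\tfrac12s_{2j}(J)-\frac1{28m}\ge\frac1{28j},
 \qquad1\le j\le m,
\]
which proves \eqref{eq:window}.

Pick integers $1\le r_1<r_2<\cdots$ with $\rho_j\le4^{-k}$ whenever
$j\ge r_k$, and let $n_k$ be given by \eqref{eq:window} for $m=r_{k+1}$
and $\delta=2^{-k}$. Split $H$ into orthogonal subspaces $H_k$ of
dimension $n_k$, $k\ge1$, and let $Q$ act on $H_k$ as the scalar
$2^{-k}/n_k$, so that $\tr Q=1$. Let $M$ be a $Q$-Wiener process with its
augmented natural filtration, and put $A=A^M_{0,T}$. By Brownian scaling,
the compression of $A$ to $H_k$ has the law of $2^{-k}TB_{n_k}$.
Hence \eqref{eq:sv}, \eqref{eq:window} and the Borel--Cantelli lemma show
that almost surely, for all large $k$,
\[
 \frac{js_{2j}(A)}{\rho_j}\ge\frac{2^{-k}T}{28\cdot4^{-k}}
 =\frac{2^kT}{28},\qquad r_k\le j<r_{k+1}.
\]
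Thus $js_{2j}(A)/\rho_j\to\infty$. If $L$ is $A$ or either self-integral
of $M$ over $[0,T]$, then $A=(L-L^*)/2$, so $s_j(L)\ge s_{2j}(A)$ by
\eqref{eq:sv}. Together with part~(i), this gives \eqref{eq:sharp} for
all three operators on one event of probability one, and settles the case
$E=H$. In general, take $X=M$ and $Y=\iota M$ for a linear isometry
$\iota$ of $H$ onto $E$. The cross integrals are then $\iota L$, and
$s_j(\iota L)=s_j(L)$.
\end{proof}

\section*{Declaration of AI use}
The proofs and the text of this note were produced by an AI model
(Claude, Anthropic).

\end{document}
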